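\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Simple quotients and CCR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Farah's theorem that a simple nuclear C*-algebra
can act irreducibly on a separable Hilbert space as well as on a
nonseparable one. Nuclearity and both representations are deduced from
relations that pass to quotients, so that no proof of simplicity is needed.
\end{abstract}

\maketitle

The automorphisms of a separable simple C*-algebra act transitively on its
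pure states. This is a theorem of Kishimoto, Ozawa and Sakai \cite{KOS},
who raised the question of whether nuclearity can take the place of
separability. Farah gave a negative answer in \cite{Fa:Graphs} by proving
the following.

\begin{theorem}[Farah]\label{T.main}
Some simple, nuclear, unital C*-algebra has an irreducible representation
of dimension $\aleph_0$ and another one of dimension $2^{\aleph_0}$.
\end{theorem}

Here the dimension of a representation is the cardinality of an orthonormal
basis of its Hilbert space. Pure states conjugate by an automorphism have
GNS representations of the same dimension, and nonzero representations of a
simple algebra are faithful.

\begin{coro}[Farah]
There is a simple nuclear C*-algebra of operators on $\ell^2(\bbN)$ whose
automorphisms do not act transitively on its pure states. \qed
\end{coro}

Most of the work in the original proof goes into showing that a particular
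algebra is simple and that particular representations of it are
irreducible. The purpose of this note is to show that both tasks can be
skipped. We write down commutation relations such that \emph{every}
C*-algebra generated by unitaries satisfying them is nuclear and has
irreducible representations of the two dimensions. It then suffices to take
one such algebra and divide it by a maximal ideal.

The whole proof of Theorem~\ref{T.main} is in \S\ref{S1}. In \S\ref{S2},
which is not needed for it, we identify the resulting algebra and determine
which pairs of infinite dimensions can occur. Earlier arguments, and the
ideas taken from them, are discussed in \S\ref{S3}.

We write $|X|$ for the cardinality of $X$, $\cP(X)$ for its power set, and
$\sd$ for symmetric difference. Unital algebras are assumed to be nonzero.
A C*-algebra is \emph{AF} if it has a directed family of finite-dimensional
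C*-subalgebras with dense union. We use three textbook facts
(see \cite[Chapter~II]{Bl}), none of which requires separability.
\begin{enumerate}
\item[(a)] A unital C*-algebra has a simple unital quotient. (A maximal
proper ideal exists by Zorn's lemma, and it is closed.)
\item[(b)] If $C$ is an abelian C*-subalgebra of a unital C*-algebra $B$
and $1_B\in C$, then every character of $C$ has the form
$a\mapsto(\pi(a)\xi\,|\,\xi)$ for an irreducible representation $\pi$ of $B$
and a unit vector $\xi$. (Extend the character to a pure state and take its
GNS representation.)
\item[(c)] AF algebras are nuclear. (Finite-dimensional C*-algebras are,
and uniqueness of the C*-norm on a tensor product passes to the closure of
a directed union.)
\end{enumerate}

\section{Relations and representations}\label{S1}

Let $G$ be the set of all finite subsets of $\bbN$ and let $H=\cP(\bbN)$.
Both are abelian groups under $\sd$. We consider self-adjoint unitaries
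$u_s$, for $s\in G$, and $v_x$, for $x\in H$, such that
\begin{equation}\label{E.rel}
u_su_t=u_{s\sd t},\qquad
v_xv_y=v_{x\sd y},\qquad
u_sv_x=(-1)^{|s\cap x|}v_xu_s
\end{equation}
for all $s,t\in G$ and $x,y\in H$. In the next two lemmas $B$ is any unital
C*-algebra generated by such unitaries.

\begin{lemma}\label{L.AF}
The algebra $B$ is AF.
\end{lemma}

\begin{proof}
For finite subgroups $S\subseteq G$ and $X\subseteq H$, the
finite-dimensional space
\[
D(S,X)=\operatorname{span}\{u_sv_x: s\in S,\ x\in X\}
\]
is closed under products and adjoints by \eqref{E.rel}. Every finite subset
of $G$ or $H$ generates a finite subgroup. Hence these algebras form a
directed family whose union contains the generators of $B$.
\end{proof}

\begin{lemma}\label{L.rep}
The algebra $B$ has irreducible representations of dimensions $|G|$
and~$|H|$.
\end{lemma}

\begin{proof}
Choose a character $\chi$ of the abelian algebra $C^*(\{u_s:s\in G\})$, and
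let $\pi$ and $\xi$ be given by (b). Since
$(\pi(u_s)\xi\,|\,\xi)=\chi(u_s)=\pm1$ and both vectors have norm one, we
have $\pi(u_s)\xi=\chi(u_s)\xi$. By \eqref{E.rel}, the unit vectors
$\xi_x=\pi(v_x)\xi$, for $x\in H$, satisfy
\[
\pi(v_y)\xi_x=\xi_{x\sd y},\qquad
\pi(u_s)\xi_x=(-1)^{|s\cap x|}\chi(u_s)\,\xi_x .
\]
Their closed span is thus invariant, and it is the whole space because
$\pi$ is irreducible. If $x\neq y$, pick $n\in x\sd y$. Then $\xi_x$ and
$\xi_y$ are eigenvectors of the self-adjoint unitary $\pi(u_{\{n\}})$ with
opposite eigenvalues, so they are orthogonal. Therefore $(\xi_x)_{x\in H}$
is an orthonormal basis, and $\pi$ has dimension~$|H|$.

The relations \eqref{E.rel} are symmetric in the two families of unitaries,
and both groups contain all singletons. The same argument with the families
exchanged gives an irreducible representation of dimension $|G|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
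Define self-adjoint unitaries on $\ell^2(G)$ by their action on the
standard basis:
\begin{equation}\label{E.model}
u_s\delta_t=\delta_{s\sd t},\qquad v_x\delta_t=(-1)^{|t\cap x|}\delta_t .
\end{equation}
They satisfy \eqref{E.rel}, since $(-1)^{|t\cap x|}$ is a group
homomorphism in each of the variables $t$ and $x$. Let $A$ be the
C*-algebra they generate and, by (a), let $B$ be a simple unital quotient
of $A$. The images of the $u_s$ and $v_x$ generate $B$ and still satisfy
\eqref{E.rel}. So $B$ is nuclear by Lemma~\ref{L.AF} and (c), and by
Lemma~\ref{L.rep} it has irreducible representations of dimensions
$|G|=\aleph_0$ and $|H|=2^{\aleph_0}$.
\end{proof}

\section{More on the algebra and its representations}\label{S2}

Now let $Y$ be any infinite set, let $G$ be the group of its finite
subsets, and let $H$ be any subgroup of $\cP(Y)$ that includes $G$.
Lemmas~\ref{L.AF} and~\ref{L.rep} hold in this setting with the same proofs,
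and \eqref{E.model} again defines a C*-algebra $A$ on $\ell^2(G)$.

Farah's example has a unique tracial state and is \emph{approximately
matricial} (AM) in the sense of \cite{FaKa}, that is, it has a directed
family of full matrix subalgebras with dense union. The next lemma, a
counterpart of the cofinality argument in \cite[\S1]{Fa:Graphs}, shows that
our example has these properties too. It also shows, after the fact, that
the maximal ideal used in \S\ref{S1} is zero.

\begin{lemma}\label{L.AM}
The algebra $A$ is AM. It is simple and has exactly one tracial state.
\end{lemma}

\begin{proof}
Fix finite subgroups $S\subseteq G$ and $X\subseteq H$. We shall find a
full matrix algebra of the form $D(S',X')$ that includes $D(S,X)$. Choose a
finite $F\subseteq Y$ that includes every $s\in S$ and meets every nonempty
$x\in X$. Let $n=|F|$ and $S'=\cP(F)$. The homomorphism $r\colon H\to S'$
given by $r(x)=x\cap F$ is injective on $X$ and is the identity on $S'$.
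Let $Z$ be a complement of $r[X]$ in the ${\mathbb F}_2$-vector space $S'$,
and let $X'$ be the subgroup of $H$ generated by $X$ and $Z$. Then
$r[X']=S'$ and $|X'|\leq|X|\,|Z|=2^n$.

The algebra $D(S',X')$ has dimension at most $4^n$ and leaves $\ell^2(S')$
invariant. On this subspace the $v_x$, for $x\in X'$, act as the
multiplications by all $2^n$ characters of $S'$, and therefore span the
diagonal matrices. The $u_s$, for $s\in S'$, permute the basis vectors
transitively. Hence restriction to $\ell^2(S')$ maps $D(S',X')$ onto
$M_{2^n}(\bbC)$, and by counting dimensions it is an isomorphism.

Thus $A$ has a directed family of unital full matrix subalgebras with dense
union. A quotient map from $A$ onto a nonzero C*-algebra is isometric on
each of them, and so on $A$. Their unique tracial states are compatible and
determine the unique tracial state of $A$.
\end{proof}

The gap between the two dimensions in Theorem~\ref{T.main} is the largest
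possible.

\begin{corollary}
For infinite cardinals $\kappa\leq\lambda$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda\leq2^\kappa$.
\item[(ii)] Some simple, nuclear, unital AM algebra has irreducible
representations of dimensions $\kappa$ and $\lambda$.
\item[(iii)] Some simple C*-algebra has irreducible representations of
dimensions $\kappa$ and $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Take $Y$ of cardinality $\kappa$, and let $H$ be generated by
$G$ together with $\lambda$ distinct subsets of $Y$. Then $|G|=\kappa$ and
$|H|=\lambda$, so $A$ witnesses (ii) by Lemma~\ref{L.rep},
Lemma~\ref{L.AM} and (c). Clearly (ii) implies (iii).

If $B$ is as in (iii), its representation of dimension $\kappa$ is
faithful. An operator is determined by its matrix, and therefore
$|B|\leq|\bbC|^{\kappa}=2^\kappa$. The representation of dimension
$\lambda$ is cyclic, so its Hilbert space has a dense subset of cardinality
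at most $|B|$. This gives (i).
\end{proof}

\section{Concluding remarks}\label{S3}

The proof in \cite{Fa:Graphs} uses the universal C*-algebra for the
canonical commutation relations (CCR) given by a bipartite graph; see also
\cite[Chapter~10]{Fa:Book} for these algebras. The graph comes from an
independent family of subsets of $\bbN$ of size continuum, modified so as to
be dense. Simplicity is obtained from a criterion for recognizing full
matrix algebras and a cofinality argument. The representations are built on
infinite tensor products, and they are shown to be irreducible by using the
same criterion and a duality between density and independence. None of
these steps occurs in \S\ref{S1}. Farah also reports that Kishimoto sketched
a proof by crossed products in private correspondence. I have not seen that
sketch.

Theorem~\ref{T.main} can also be assembled from known results on the Weyl
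algebra over $\bbR^2$. This algebra is simple by Slawny's theorem \cite{Sl},
and it is nuclear because it is the crossed product of an abelian algebra by
the discrete group $\bbR$. It acts irreducibly on $L^2(\bbR)$ in the
Schr\"odinger representation and on $\ell^2(\bbR)$ in the position
representation (\cite{BMPS}, \cite{Ha}). One can argue similarly with the
crossed product of $C(\bbT)$ by the discrete group of all rotations of the
circle $\bbT$. These arguments are quick to state, but they rest on a
simplicity theorem, on the nuclearity theorem for crossed products by
amenable groups, and on a separate irreducibility proof for each
representation. In \S\ref{S1} the algebra is simple and the representations
are irreducible by the way they are chosen, and one computation gives both
dimensions. Since $G$ and $H$ are locally finite, Lemma~\ref{L.AF} applies
directly to the quotient. In particular, the deep theorem that nuclearity
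passes to quotients is not used.

The individual ingredients of our proof have precedents. The relations
\eqref{E.rel} and the operators \eqref{E.model} are, in group notation,
those of \cite[\S1]{Fa:Graphs} for the family of all subsets of $\bbN$. The
idea of exchanging the two families of generators is also Farah's. A
closely related algebra, suggested by Blackadar, appears in
\cite[\S7]{FaKa}. The eigenvector computation in Lemma~\ref{L.rep} is the
familiar one behind the position and momentum representations of the Weyl
algebra (\cite{BMPS}, \cite[\S\S3--4]{Ha}), and extensions of pure states
from the two abelian subalgebras are considered at the end of
\cite[\S2]{Fa:Graphs}. Passing to a simple quotient is an old device as
well: Dixmier \cite{Di} applied it to an algebra generated by isometries,
before Cuntz \cite{Cu} proved the simplicity of the algebras that now bear
his name. The contribution of this note is the observation that everything
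in Theorem~\ref{T.main} except simplicity follows from the relations alone,
so that this device finishes the proof. I do not know of an earlier proof
along these lines.

\end{document}
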